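\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\RR{\mathbb{R}}
\DeclareMathOperator{\med}{median}

\begin{document}

\title{One-dimensional competition in large contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azrieli and Chambers use five axioms, chief among them Co-monotonicity, to characterize the large contests in which an agent wins when a noisy performance exceeds a market clearing cutoff. We show that Co-monotonicity yields a cutoff representation with no other axiom, on any measurable space of efforts. We then show that Co-monotonicity is itself dispensable. Under their continuity and monotonicity axioms there are only two possibilities: either the contest is a cutoff rule, or the winning probabilities of some two mixed strategies fill an open subset of the plane as the competition varies. In particular, every such contest that is aggregative is a cutoff rule. Pure strategies suffice in this dichotomy under a slightly stronger continuity assumption, but not under the original one.
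\end{abstract}

\section{Introduction}\label{sec-introduction}

When many agents compete for a fixed mass of prizes, it is common to assume that effort generates a random performance, and that the prizes go to those who pass a bar set just high enough to exhaust the budget. This is the continuum version of the tournament of \citet{lazear}; see \citet{morgan} and \citet{adda} for applications. \citet{AC}, henceforth AC, call the resulting \emph{Contest Success Function (CSF)} a \emph{Random Performance Function (RPF)}. Their main theorem characterizes RPFs by Co-monotonicity, which says that all effort levels agree on which of two populations is harder to face, together with four regularity axioms.

We ask how much of this list is needed, and find that market clearing does most of the work. Theorem \ref{thm-alone} drops all four regularity axioms and allows an arbitrary measurable space of efforts. Co-monotonicity alone is equivalent to a cutoff representation with continuous performance distributions that are strictly increasing on the set of cutoffs. The cutoff is determined by market clearing, except possibly for a population against which no effort does better than a fair lottery.

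Our main result, Theorem \ref{thm-main}, drops Co-monotonicity. Fix two strategies and plot their winning probabilities against each other as the population varies. Co-monotonicity requires the plot to lie on an increasing curve. We require only that it \emph{contain no disc}. Given two of AC's regularity axioms, this already forces the contest to be a cutoff rule. The same conclusion holds if the population affects winning probabilities through a single continuous statistic, with no assumption on the direction of the effect. It also holds, with no continuity assumption, if the designer leaves winning probabilities unchanged whenever they continue to clear the market. Thus a modeler who wants an aggregative large contest in which high effort is almost sure to win has no alternative to noisy performance and a cutoff.

Theorem \ref{thm-RPF} draws the consequences for RPFs in AC's exact sense. One of their five axioms is redundant, the other four are independent, and Co-monotonicity can be replaced by any of the conditions above once a limit axiom is stated in strict form. Section \ref{sec-additive} treats additive noise. Section \ref{sec-examples} shows that the hypotheses of Theorem \ref{thm-main} are tight in several respects.

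The closest work is AC, whose model we use and whose idea of reading the performance distributions off the ordered family of winning probabilities is the starting point of Section \ref{sec-alone}. \citet{bolge} studies optimal design in the same model. Cutoff rules resemble the parametric rationing methods of \citet{young} and \citet{kaminski}, but those are characterized by consistency across different budgets, whereas the budget here is fixed. The equation defining the cutoff is an implicit representation as in \citet{dekel}. The idea that a level set which separates a convex set and lies in a hyperplane must be a full hyperplane section is familiar from property elicitation \citep{lambert,steinwart}. That idea determines the functions defining the hyperplanes only up to scale, while we need to order the winning probabilities themselves. \citet{fally} studies what a single aggregator implies for demand systems.

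\section{Contest success functions}\label{sec-CSF}

A unit mass of agents competes for a mass $k\in(0,1)$ of identical prizes. The set of efforts $E$ is any nonempty measurable space, so an effort may be multidimensional or include the agent's type. A \emph{competition} is a measure $p$ on $E$ with $k<p(E)\le 1$, the missing mass being agents who stay out. The convex set of competitions is $\Delta_k$, and $\delta_e$ is the Dirac measure at $e$.

\begin{definition}
A CSF is a function $W:E\times\Delta_k\to[0,1]$, measurable in its first argument, such that $\int W(e,p)dp(e)=k$ for all $p\in\Delta_k$.
\end{definition}

We call $w_p=W(\cdot,p)$ the \emph{schedule} of $p$. For a finite measure $r$ we write $W(r,p)=\int w_p\,dr$. If $r$ is a probability measure, this is the winning probability of the mixed strategy $r$. Market clearing reads $W(p,p)=k$, and we say that $w_p$ \emph{clears} $q\in\Delta_k$ if $W(q,p)=k$. Market clearing implies that for every probability measure $r$,
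\begin{equation}\label{eqn-scale}
W\left(r,\tfrac{k}{t}\,r\right)=t\qquad\text{for all } t\in[k,1).
\end{equation}
Two schedules \emph{cross} if each is strictly above the other somewhere. A competition $p$ is \emph{beatable} if $W(e,p)>k$ for some $e$. Every competition of mass less than one is beatable.

\begin{definition}\label{def-RPF}
A \emph{cutoff representation} of $W$ consists of continuous cdfs $\{F_e\}_{e\in E}$ on $\RR$, with $F_e(x)$ measurable in $e$, and a function $s:\Delta_k\to\RR$ such that $W(e,p)=1-F_e(s(p))$ for all $e,p$. The cutoff $s(p)$ then solves
\begin{equation}\label{eqn-clear}
\int[1-F_e(x)]dp(e)=k.
\end{equation}
$W$ is a \emph{Generalized RPF (G-RPF)} if it has a cutoff representation in which (\ref{eqn-clear}) has only one solution for each $p$. It is an \emph{RPF} if in addition $E=(0,\infty)$, each $F_e$ is strictly increasing, and each map $e\mapsto F_e(x)$ is continuous and strictly decreases to zero.
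\end{definition}

Here are AC's axioms. The first three assume $E=(0,\infty)$.

\bigskip

\noindent\textbf{$e$-Continuity:} Every schedule is continuous.

\medskip

\noindent\textbf{Monotonicity:} Every schedule is strictly increasing and tends to $1$ as $e\to\infty$.

\medskip

\noindent\textbf{Competitiveness:} $W(e,\delta_a)\to0$ as $a\to\infty$, for each $e$.

\medskip

\noindent\textbf{$p$-Continuity:} Each $W(e,\cdot)$ is continuous along every line segment in $\Delta_k$.

\medskip

\noindent\textbf{Co-monotonicity:} If $w_p(e)\ge w_q(e)$ for some $e$, then $w_p\ge w_q$ everywhere.

\bigskip

Theorem 1 of AC states that a CSF on $E=(0,\infty)$ is an RPF if and only if it has these five properties. Note that Co-monotonicity holds exactly when, of any two distinct schedules, one is strictly above the other everywhere. Note also that under $p$-Continuity each $W(r,\cdot)$ is continuous along segments, by bounded convergence.

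\begin{remark}\label{remark-cont}
In a G-RPF the cutoff is continuous in the total variation norm. Indeed, if $x<s(p)<x'$, then by uniqueness the left-hand side of (\ref{eqn-clear}) is above $k$ at $x$ and below $k$ at $x'$, and these inequalities survive small changes in $p$. In particular, every G-RPF satisfies $p$-Continuity.
\end{remark}

\section{Co-monotonicity alone}\label{sec-alone}

We first show that market clearing leaves no gaps in an ordered family of schedules. Let $\mathcal C$ be the set of schedules of beatable competitions.

\begin{lemma}\label{lem-gaps}
Suppose that no two schedules cross, and that $w\mapsto\int w\,dr^*$ is injective on $\mathcal C$ for some probability measure $r^*$. Then there is a bijection $x\mapsto g_x$ from $(-\infty,0)$ to $\mathcal C$ such that, for each $e$, the function $x\mapsto g_x(e)$ is continuous, non-increasing, and tends to $1$ as $x\to-\infty$.
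\end{lemma}

\begin{proof}
For a probability measure $r$ let $J_r=\{\int w\,dr: w\in\mathcal C\}\subseteq[0,1]$. By (\ref{eqn-scale}), $J_r\supseteq(k,1)$. We claim that $J_r$ is an interval. Let $p$ be beatable and $W(r,p)<t\le k$. It suffices to find $m\in\Delta_k$ with $W(r,m)=t$, since then $w_m\ge w_p$ and so $m$ is beatable. If $t=k$, take $m=r$. If $t<k$, choose $z$ with $W(z,p)>k$ and put
$$t'=\sup\{W(z,q): q\in\Delta_k,\ W(r,q)<t\}>k.$$
Let $\alpha\in(0,1)$ solve $\alpha t+(1-\alpha)t'=k$, and let $m=\alpha r+(1-\alpha)\delta_z$. Market clearing gives
$$\alpha[W(r,m)-t]+(1-\alpha)[W(z,m)-t']=0.$$
If $W(r,m)<t$, then $W(z,m)\le t'$. If $W(r,m)>t$, then $w_m\ge w_q$ for each $q$ in the supremum, so $W(z,m)\ge t'$. Both cases contradict the last equation, and the claim follows.

The set $\mathcal C$ has no largest element, because $W(p,\lambda p)=k/\lambda>W(p,p)$ for $\lambda$ slightly below $1$. It has no smallest element, because if $k<t<W(z,p)$ then the schedule of $\frac kt\delta_z$ is in $\mathcal C$ and equals $t$ at $z$. Hence integration against $r^*$ is an order isomorphism from $\mathcal C$ onto an open interval $J_{r^*}$. A decreasing homeomorphism from $(-\infty,0)$ onto $J_{r^*}$ now defines $g_x$. For each $e$, the function $x\mapsto g_x(e)$ is non-increasing, and its range $J_{\delta_e}$ is an interval with supremum $1$. It is therefore continuous and has the stated limit.
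\end{proof}

\begin{theorem}\label{thm-alone}
A CSF on an arbitrary measurable space satisfies Co-monotonicity if and only if it has a cutoff representation in which each $F_e$ is strictly increasing on the set $s(\Delta_k)$. The representation can be chosen so that the cutoffs of beatable competitions form an interval, and (\ref{eqn-clear}) has a unique solution for every beatable $p$. In particular, if all competitions are beatable, then Co-monotonicity implies that $W$ is a G-RPF.
\end{theorem}

\begin{proof}
(Necessity) In such a representation $W(e,p)\ge W(e,q)$ is equivalent to $s(p)\le s(q)$, which does not involve $e$.

\medskip

(Sufficiency) Lemma \ref{lem-gaps} applies with any Dirac measure as $r^*$, and by Co-monotonicity each $g_x(e)$ is strictly decreasing in $x<0$. Let $g_0=\lim_{x\uparrow0}g_x$.

If $p$ is not beatable, then $w_p\le k$, and $w_p$ attains the value $k$ by market clearing. Two such schedules cannot be strictly ordered, so all unbeatable competitions have the same schedule $w^*$. It is strictly below each $g_x$ with $x<0$, and hence $w^*\le g_0$. If all competitions are beatable, set $w^*=g_0$.

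Put $g_x=(1-x)g_0+xw^*$ for $0\le x\le1$ and $g_x=w^*/x$ for $x\ge1$. Then $F_e(x)=1-g_x(e)$ is a continuous cdf, measurable in $e$ and strictly increasing on $(-\infty,0)\cup\{1\}$. For beatable $p$ let $s(p)$ be the $x<0$ with $w_p=g_x$, and otherwise let $s(p)=1$. This is the required representation. The left-hand side of (\ref{eqn-clear}) is non-increasing on $\RR$ and strictly decreasing on $(-\infty,0)$, so a negative solution is the only solution.
\end{proof}

\section{One-dimensional competition}\label{sec-main}

We now do without Co-monotonicity. The following property is maintained.

\bigskip

\noindent\textbf{Richness:} There is a countable set $D\subseteq E$ such that for all $p,q\in\Delta_k$,
$$\inf_{e\in D}W(e,p)<1=\sup_{e\in D}\min\{W(e,p),W(e,q)\}.$$

\noindent Monotonicity implies Richness, with $D$ the positive integers. Richness implies that all competitions are beatable.

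\subsection{Characterization}

None of the next properties says that two agents are affected in the same direction by a change in the competition.

\bigskip

\noindent\textbf{Thinness:} For all $e,e'\in E$, the set $\{(W(e,p),W(e',p)):p\in\Delta_k\}$ has empty interior in $\RR^2$.

\medskip

\noindent\textbf{Mixed Thinness:} For all probability measures $r,r'$ on $E$, the set $\{(W(r,p),W(r',p)):p\in\Delta_k\}$ has empty interior in $\RR^2$.

\medskip

\noindent\textbf{Aggregation:} There is $\sigma:\Delta_k\to\RR$, continuous along segments, such that $\sigma(p)=\sigma(q)$ implies $w_p=w_q$.

\medskip

\noindent\textbf{Stability:} If $w_p$ clears $q$, then $w_q=w_p$.

\medskip

\noindent\textbf{Joint Continuity:} For all $e,p,q$, the function $(\alpha,\beta)\mapsto W(e,\alpha p+\beta q)$ is continuous on the set of $\alpha,\beta\ge0$ with $\alpha p+\beta q\in\Delta_k$.

\bigskip

Restricting the last property to $\alpha+\beta=1$ gives $p$-Continuity.

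\begin{theorem}\label{thm-main}
Let $W$ be a CSF on an arbitrary measurable space that satisfies Richness. The following are equivalent:
\begin{enumerate}
\item[(a)] $W$ is a G-RPF.
\item[(b)] $W$ satisfies Stability.
\item[(c)] $W$ satisfies $p$-Continuity and Aggregation.
\item[(d)] $W$ satisfies $p$-Continuity and Mixed Thinness.
\item[(e)] $W$ satisfies Joint Continuity and Thinness.
\end{enumerate}
\end{theorem}

For (e) we need a lemma in the spirit of results on maps that factor through trees (see, e.g., \citealp{zust}). It uses the classical fact that a compact convex set in the plane is \emph{unicoherent}: whenever it is the union of two closed connected sets, their intersection is connected \citep{kuratowski}.

\begin{lemma}\label{lem-top}
Let $C\subset\RR^2$ be compact and convex, let $f:C\to\RR$ be continuous, and suppose $f(u)\ne f(v)$. There is a set $K\subseteq C\setminus\{u,v\}$ that meets every path in $C$ from $u$ to $v$ and has the following property: every continuous $g:C\to\RR$ for which $(f,g)(C)$ has empty interior is constant on $K$.
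\end{lemma}

\begin{proof}
All topological notions are relative to $C$, whose open subsets have open, path connected components. Replacing $f$ by $-f$ if necessary, assume $f(u)<f(v)$. For $a\in(f(u),f(v))$ let $U_a$ be the component of $u$ in $\{f<a\}$, let $V_a$ be the component of $v$ in $C\setminus\overline{U_a}$, and let $K_a=\partial V_a$. Then $K_a$ meets every path from $u$ to $v$, and $K_a\subseteq\partial U_a\subseteq\{f=a\}$.

The set $C\setminus V_a$ is connected, since it consists of $\overline{U_a}$ and of components of $C\setminus\overline{U_a}$, each with a boundary point in $\overline{U_a}$. By unicoherence, $K_a=\overline{V_a}\cap(C\setminus V_a)$ is connected.

Fix $a$ and let $K=K_a$. We have $U_a=\bigcup_{a'<a}U_{a'}$ by path connectedness, and $V_a\subseteq V_{a'}$ for $a'<a$. A connected neighborhood of a point of $K$ thus meets both $U_{a'}$ and $V_{a'}$, and hence $K_{a'}$, for all $a'<a$ close enough to $a$. Suppose that $g$ is continuous and $g(x)<b<b'<g(y)$ for some $x,y\in K$. For all $a'<a$ close to $a$, the connected set $K_{a'}$ then has a point where $g<b$ and a point where $g>b'$. So $(f,g)(C)$ contains $\{a'\}\times[b,b']$ for all these $a'$ and has nonempty interior.
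\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(Necessity) Assume (a). If $w_p$ clears $q$, then $s(q)=s(p)$ by uniqueness, which gives Stability. Remark \ref{remark-cont} gives both continuity properties, and also Aggregation with $\sigma=s$. Since $W(r,p)$ and $W(r',p)$ are non-increasing functions of $s(p)$, the sets in the two thinness properties are totally ordered and have empty interior.

\bigskip

(Sufficiency) We show that (b) implies (a), and then that each of (c), (d) and (e) implies (b). Two observations are used repeatedly. First, suppose $w_p$ clears $q$. Choose $z$ with $W(z,p)>k$, and put $q_t^-=(1-t)q$ and $q_t^+=(1-t)q+t\delta_z$. For small $t>0$ these are competitions, they approach $q$ along segments as $t\downarrow0$, and
\begin{equation}\label{eqn-sides}
W(q_t^-,p)<k<W(q_t^+,p).
\end{equation}
Second, under $p$-Continuity, if $w_p$ and $w_q$ cross, then so do $w_{\lambda p}$ and $w_{\mu q}$ for all $\lambda,\mu<1$ close to $1$.

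\medskip

\noindent\textbf{Step 1:} If two schedules cross, then both clear a common competition of mass less than one.

Let $h=w_p-w_q$ and $h(a)>0>h(b)$. Fix $\varepsilon\in(0,1-k)$. By Richness there is $z$ at which both schedules are so close to $1$ that
$$(1-\varepsilon)w_p(z)>k\qquad\text{and}\qquad|h(z)|<\varepsilon\min\{h(a),-h(b)\}.$$
Let $r_\theta=(1-\varepsilon)\delta_z+\varepsilon\theta\delta_a+\varepsilon(1-\theta)\delta_b$. The integral $\int h\,dr_\theta$ is negative at $\theta=0$ and positive at $\theta=1$, so it vanishes at some $\theta\in(0,1)$. The common value $t=W(r_\theta,p)=W(r_\theta,q)$ exceeds $k$, and it is less than $1$ because $w_p(b)<1$. Both schedules clear $\frac kt r_\theta$.

\medskip

\noindent\textbf{Step 2:} (b) implies (a).

By Step 1 and Stability, no two schedules cross. Let $r^*$ be a probability measure on $D$ giving positive weight to each of its points. If $W(r^*,p)=W(r^*,q)$, then $w_p=w_q$ on $D$. By Richness, some probability measure $r$ on at most two points of $D$ has $t=W(r,p)\in(k,1)$. Both schedules clear $\frac ktr$, so $w_p=w_q$ by Stability. Thus Lemma \ref{lem-gaps} applies, and $\mathcal C$ contains all schedules.

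Set $g_0=\lim_{x\uparrow0}g_x$ and $g_x=g_0/(1+x)$ for $x>0$. The cdfs $F_e(x)=1-g_x(e)$ give a cutoff representation with $s(p)<0$ for all $p$. The solutions of (\ref{eqn-clear}) form an interval, and by Stability $s(p)$ is its only negative point. Hence it is the only solution.

\medskip

\noindent\textbf{Step 3:} (c) implies (b).

Fix $p$. The sets $A^+=\{m\in\Delta_k:W(m,p)>k\}$ and $A^-=\{m\in\Delta_k:W(m,p)<k\}$ are convex, and $\sigma\ne\sigma(p)$ on them by market clearing. So $\sigma-\sigma(p)$ has a constant sign on each.

Suppose the two signs agree, and apply (\ref{eqn-sides}) with $q=p$. For small $t>0$, the number $\sigma(p_t^-)$ is strictly between $\sigma(p)$ and $\sigma(\delta_z)$, so it equals $\sigma(p_u^+)$ for some $u\in(0,1)$. Then $p_t^-$ and $p_u^+$ have the same schedule, which gives
$$k=W(p_u^+,p_t^-)=(1-u)\frac{k}{1-t}+uW(z,p_t^-).$$
This is impossible, since $W(z,p_t^-)>k$ for small $t$ by $p$-Continuity. So the signs are opposite. If $w_p$ clears $q$, then $q_t^\pm\in A^\pm$, and letting $t\downarrow0$ gives $\sigma(q)=\sigma(p)$. Hence $w_q=w_p$.

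\medskip

\noindent\textbf{Step 4:} If $W$ satisfies $p$-Continuity and no two schedules cross, then (b) holds.

If $w_p$ clears $q$, then (\ref{eqn-sides}) and market clearing at $q_t^\pm$ force $w_{q_t^+}\le w_p\le w_{q_t^-}$. Letting $t\downarrow0$ gives $w_p=w_q$.

\medskip

\noindent\textbf{Step 5:} (d) implies (b).

Call a pair of competitions $(p,q)$ \emph{linked} if some schedule clears both. If $w_m$ clears $\lambda p$ and $\mu q$, then $(W(p,m),W(q,m))=(k/\lambda,k/\mu)$. Mixed Thinness for $p/p(E)$ and $q/q(E)$ therefore implies that
\begin{equation}\label{eqn-linked}
(\lambda p,\mu q)\text{ cannot be linked for all }\lambda,\mu<1\text{ close to }1.
\end{equation}

We claim that for all $p,q\in\Delta_k$,
\begin{equation}\label{eqn-skew}
[W(p,q)-k]\,[W(q,p)-k]\le0.
\end{equation}
Suppose the product is positive. As $m$ moves along the segment from $p$ to $q$, the difference $W(p,m)-W(q,m)$ moves continuously from $k-W(q,p)$ to $W(p,q)-k$. These have opposite signs, so $W(p,m)=W(q,m)$ at some $m$. The number $W(m,m)=k$ is an average of the two, so both equal $k$ and $(p,q)$ is linked. By $p$-Continuity, the product is also positive for $(\lambda p,\mu q)$ when $\lambda,\mu<1$ are close to $1$. All these pairs are then linked, contradicting (\ref{eqn-linked}).

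Next, if $w_p$ clears $q$, then $w_q$ clears $p$. Indeed, (\ref{eqn-sides}) and (\ref{eqn-skew}) give $W(p,q_t^+)\le k\le W(p,q_t^-)$, and in the limit $W(p,q)=k$.

Finally, suppose $w_p$ and $w_q$ cross. For all $\lambda,\mu<1$ close to $1$, the schedules $w_{\lambda p}$ and $w_{\mu q}$ cross, so by Step 1 both clear some $m$. By the symmetry just shown, $w_m$ clears both $\lambda p$ and $\mu q$. This contradicts (\ref{eqn-linked}). So no two schedules cross, and Step 4 applies.

\medskip

\noindent\textbf{Step 6:} (e) implies (b).

It suffices to prove Stability for competitions of mass less than one. Indeed, Step 1 then excludes crossings among their schedules, the second observation above excludes all crossings, and Step 4 applies.

Suppose then that $p(E),q(E)<1$, that $w_p$ clears $q$, and that $w_q\ne w_p$. The points of the segment $[p,q]$ with schedule $w_p$ form a closed set, and we may replace $p$ by the last of them. There are then $v_n\in[p,q]$ with $v_n\to p$ and $w_{v_n}\ne w_p$. Since $p\ne q$ and $w_p$ clears both, they are linearly independent. For small $\eta>0$, the trapezoid
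$$C=\{\alpha p+\beta q:\alpha,\beta\ge0,\ |\alpha+\beta-1|\le\eta\}$$
lies in $\Delta_k$, and every $W(e,\cdot)$ is continuous on it.

Apply Lemma \ref{lem-top} to $p$, $v_n$ and $f=W(e_n,\cdot)$, where $w_p(e_n)\ne w_{v_n}(e_n)$. By Thinness, all points of the resulting set $K_n$ have the same schedule $w^n$. The set $K_n$ has a point strictly between $p$ and $v_n$, so $w^n\to w_p$ pointwise. By market clearing, $K_n$ is contained in the chord $\ell_n=\{m\in C:\int w^ndm=k\}$.

If one of $p,v_n$ were on $\ell_n$, both would be, and the broken line from $p$ through $(1+\eta)p$ to $v_n$ would avoid $K_n$. So they lie strictly on opposite sides of $\ell_n$. For any $m\in\ell_n$, the broken line from $p$ through $m$ to $v_n$ meets $\ell_n$ only at $m$. Therefore $K_n=\ell_n$.

By bounded convergence, $\lambda_n=k/\int w^ndq$ tends to $1$. For large $n$ we have $\lambda_nq\in\ell_n=K_n$, and so $w^n=w_{\lambda_nq}\to w_q$. Hence $w_q=w_p$, a contradiction.
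\end{proof}

\section{Random Performance Functions}\label{sec-RPF}

From now on $E=(0,\infty)$, unless stated otherwise. The cdfs of a G-RPF may have flat parts. To exclude them we use a strict form of Competitiveness.

\bigskip

\noindent\textbf{Strict Competitiveness:} For each $e$, the function $a\mapsto W(e,\delta_a)$ strictly decreases to zero.

\begin{theorem}\label{thm-RPF}
The following are equivalent for a CSF $W$:
\begin{enumerate}
\item[(i)] $W$ is an RPF.
\item[(ii)] $W$ satisfies $e$-Continuity, Monotonicity, Competitiveness and Co-monotonicity.
\item[(iii)] $W$ satisfies $e$-Continuity, Monotonicity, Strict Competitiveness, and any one of conditions (b)--(e) of Theorem \ref{thm-main}.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is part of AC's theorem. Assume (ii). All competitions are beatable, so the schedules are the functions $g_x$, $x<0$, in the proof of Theorem \ref{thm-alone}. Competitiveness gives $g_0=0$. After an increasing homeomorphism of $(-\infty,0)$ onto $\RR$, the functions $x\mapsto1-g_x(e)$ are thus continuous, strictly increasing cdfs. They depend on $e$ as Definition \ref{def-RPF} requires, because each $g_x$ is a schedule. This proves (i).

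An RPF satisfies (b)--(e) by Theorem \ref{thm-main}. If $a<b$, then $W(b,\delta_a)>k=W(b,\delta_b)$, so Co-monotonicity and Competitiveness give Strict Competitiveness. Hence (i) implies (iii).

Assume (iii). By Theorem \ref{thm-main}, Stability holds and no two schedules cross. To obtain (ii) we show that distinct schedules cannot share a value $t$ at any $e$. By Monotonicity $t<1$. If $t\ge k$, both clear $\frac kt\delta_e$, contradicting Stability. If $t<k$, they take the value $k$ at some points $a$ and $b$, respectively. By Stability they are the schedules of $\delta_a$ and $\delta_b$. Then $a\ne b$ and $W(e,\delta_a)=W(e,\delta_b)$, contradicting Strict Competitiveness.
\end{proof}

\section{Additive noise}\label{sec-additive}

An RPF is \emph{additive} if one can take $F_e(x)=F(x-e)$ for a single cdf $F$. Write $p\dotplus a$ for the image of $p$ under $e\mapsto e+a$. The next axiom is AC's.

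\bigskip

\noindent\textbf{Invariance to Common Shifts:} $W(e+a,p\dotplus a)=W(e,p)$ whenever $e,a>0$ and $p\in\Delta_k$.

\begin{corollary}\label{coro-additive}
A CSF is an additive RPF if and only if it satisfies Monotonicity, Competitiveness, Invariance to Common Shifts, and either Co-monotonicity or one of conditions (b)--(e).
\end{corollary}

\begin{proof}
(Necessity) Use Theorem \ref{thm-RPF} and the identity $s(p\dotplus a)=s(p)+a$.

\medskip

(Sufficiency) By Theorem \ref{thm-alone} or \ref{thm-main}, $W$ is a G-RPF, so it satisfies Stability and $p$-Continuity. The other three axioms give $W(e,\delta_b)=H(e-b)$, where $H$ is strictly increasing on $\RR$ with limits $0$ and $1$.

Suppose $H$ jumps at $e-b$ for some $e,b>0$. The range of $W(e,\cdot)$ is an interval, so two distinct schedules take values at $e$ strictly inside the jump. As schedules do not cross, both lie between $w_{\delta_{b''}}$ and $w_{\delta_{b'}}$ whenever $0<b'<b<b''$. Choose $z>0$ such that $H$ is continuous at $z-b$ and $t=H(z-b)>k$. Both schedules equal $t$ at $z$, so both clear $\frac kt\delta_z$. This contradicts Stability, and therefore $H$ is continuous.

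Given $p$, let $x$ solve $\int H(e-x)dp(e)=k$, and take $a>|x|$. The schedule of $\delta_{x+a}$ clears $p\dotplus a$, so by Stability $W(e,p)=W(e+a,p\dotplus a)=H(e-x)$. Set $F(y)=1-H(-y)$.
\end{proof}

Theorem 2 of AC uses $e$-Continuity, Monotonicity, Invariance to Common Shifts, and a second invariance axiom: $W(e,p)=W(e',p')$ implies $W(e,p\dotplus a)=W(e',p'\dotplus a)$. Competitiveness needs to be added to that list, since the third CSF in (\ref{eqn-examples}) below has all four properties and is not an RPF.

\section{Tightness}\label{sec-examples}

Let $L(x)=1/(1+\exp(-x))$. In the formulas below, $s=s(p)$ is chosen to clear the market.

\subsection{The role of the axioms}

The four axioms in Theorem \ref{thm-RPF}(ii) are independent. For $0<\varepsilon<k$, the CSFs
\begin{equation}\label{eqn-examples}
\begin{gathered}
L(e+\lfloor e\rfloor-s),\qquad L(e+2\sin e-s),\\
\varepsilon+(1-\varepsilon)L(e-s),\qquad L(p(E)e-s)
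\end{gathered}
\end{equation}
violate only $e$-Continuity, Monotonicity, Competitiveness and Co-monotonicity, respectively. In the last one, if $k<\lambda<1$, the schedule of $\delta_1$ is below that of $\lambda\delta_1$ at $e=1$ and above it for large $e$.

The exception for unbeatable competitions in Theorem \ref{thm-alone} cannot be removed. On $E=(0,1]$, start from $L(e-s)$ and halve $W(e,\delta_1)$ for all $e<1$. The result satisfies Co-monotonicity but not $p$-Continuity, so it is not a G-RPF.

Continuity cannot be dropped from (d) or (e). Use $L(e-s)$ when $p(E)=1$ and $L(e/2-s)$ otherwise. Each set in Mixed Thinness is a union of two totally ordered sets, and so is nowhere dense. Yet the schedules of $\delta_1$ and $\lambda\delta_1$ cross.

The supremum $1$ in Richness cannot be lowered. Fix $\varepsilon\in(0,1)$ and $s_0$ with $L(1-s_0)<\varepsilon k$. Let $\lambda(s)=1-\varepsilon\med\{0,s-s_0,1\}$ and
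$$W(e,p)=(1-\lambda(s))k+\lambda(s)L(e-s).$$
Market clearing reads $\int[L(e-s)-k]dp(e)-k(1-p(E))/\lambda(s)=0$. The left-hand side is strictly decreasing in $s$ and changes sign, so the solution is unique and, as in Remark \ref{remark-cont}, continuous in $p$. Conditions (b)--(e) all hold, the thinness properties because the sets in question lie on Lipschitz curves. Every schedule increases to a limit above $1-\varepsilon$. However, $s_0$ and $s_0+1$ both arise from Dirac measures, and the first schedule is below the second at $e=1$ and above it for large $e$. So there is no cutoff representation.

\subsection{Pure strategies and $p$-Continuity}

It is natural to ask whether the weaker halves of (d) and (e), namely $p$-Continuity and Thinness, suffice together. They do not. The construction adapts the classical example of a discontinuous function that is continuous along every analytic curve; see \citet{ciesielski} for its history.

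\begin{proposition}
There is a CSF that satisfies $e$-Continuity, $p$-Continuity, Monotonicity, Competitiveness and Thinness, and has two schedules that cross.
\end{proposition}

\begin{proof}
Call a continuous path on a compact interval \emph{tame} if the interval splits into finitely many closed pieces, on each of which the path is the restriction of a real analytic function. Tameness is preserved by analytic operations, and by maxima and minima.

\medskip

\noindent\textbf{Step 1:} For each closed triangle $T\subset\RR^2$ there is a map $\rho_T:\RR^2\to\RR^2$ that fixes all points outside the interior of $T$, sends $T$ into $\partial T$, and takes tame paths to tame paths.

After an affine change of coordinates, $T=\{0\le y\le x\le1\}$. Let $\gamma:[0,3]\to\partial T$ be the piecewise linear path visiting $(0,0),(1,0),(1,1),(0,0)$ at times $0,1,2,3$. Let $h(x)=\exp(1-1/x)\le x$. For $(x,y)\in T$ with $x>0$ put
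$$\rho_T(x,y)=\gamma\big(x+(3-2x)\theta\big),\qquad\theta=\med\left\{0,\ \frac{y-(1-x)h(x)}{xh(x)},\ 1\right\},$$
and let $\rho_T$ fix all other points. This map fixes $\partial T$, and on $T$ it equals $(x,x)$ when $y\ge h(x)$.

By subdividing, it suffices to check tameness for an analytic path $(x(t),y(t))$ in $T$. If $y\equiv0$, the path is fixed. Otherwise $x$ has finitely many zeros. Near such a zero $t_0$ we have $y(t)\ge c_1|t-t_0|^d$ and $x(t)\le c_2|t-t_0|$ for some $c_1,c_2,d>0$. So $y\ge h(x)$ there, and the image path is $(x(t),x(t))$. Away from these zeros the formula preserves tameness.

\medskip

\noindent\textbf{Step 2:} We define a G-RPF and a first perturbation of it.

Choose $c$ with $L(3-c)<k$. Let $g_n(e)=L(e-c-n)$ for integers $n\ne1$, let
$$g_1(e)=L\big(e-c-\med\{0,(e-3)/2,1\}\big),$$
and define $g_x$ for real $x$ by linear interpolation. The integral $\int g_xdp$ is strictly decreasing in $x$, except on $[0,1]$ when $p$ is carried by $(0,3]$, and there it is below $k$. So it equals $k$ at a unique $s(p)$, and $g_{s(p)}(e)$ is a G-RPF.

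Let $b_0=g_0-g_1$, which is positive exactly on $(3,\infty)$. Let $b_1$ and $b_2$ be the tent functions with slopes $\pm1$ supported on $[1,2]$ and $[2,3]$. At each $e$, at most one $b_i(e)$ is nonzero. Put $\beta_i(p)=\int b_idp\le1$. Take a full support probability measure $r$ with $t=\int g_{1/2}dr>k$, and let $p^*=\frac ktr$, so that $s(p^*)=1/2$. Choose $\kappa>0$ such that
$$\chi=\min\{\beta_0,\beta_1,\beta_2,s,1-s\}-\kappa$$
is positive at $p^*$. The set $P=\{p\in\Delta_k:\chi(p)\ge0\}$ is given by finitely many weak linear inequalities. On it $s=(\int g_0dp-k)/\beta_0$, so $s$ and $\chi$ are tame along segments in $P$.

For $p\in P$, the function $g_0-\sum_iy_ib_i$ integrates to $k$ against $p$ if and only if
\begin{equation}\label{eqn-y}
\beta_0y_0+\beta_1y_1+\beta_2y_2=\beta_0s.
\end{equation}
For a small $\eta>0$, start from the solution $y^0=(s,0,0)+\eta\chi\cdot(-\beta_1,\beta_0,0)$.

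\medskip

\noindent\textbf{Step 3:} We make the three coordinate-plane projections of the range nowhere dense.

Enumerate all pairs consisting of a coordinate plane of $\RR^3$ and a rational open disc in it that misses the axes. At stage $n$, choose a triangle $T_n$ in the $n$th disc. Obtain $y^n$ from $y^{n-1}$ by applying $\rho_{T_n}$ to the two coordinates of that plane and solving (\ref{eqn-y}) for the third. Each $y^n$ is tame along segments in $P$, and no coordinate changes at stage $n$ by more than $2\operatorname{diam}(T_n)/\kappa$.

Choose the triangles to shrink so fast that, in the maximum norm, the total change after stage $n$ is less than half the distance from the centroid of $T_n$ to $\partial T_n$. We can also make the total change over all stages as small as we wish. The uniform limit $y=\lim y^n$ satisfies (\ref{eqn-y}) and is continuous along segments in $P$. The projection of $y(P)$ to the $n$th plane misses a neighborhood of the centroid of $T_n$, so all three projections are nowhere dense. Where $\chi=0$, every projection of $y^0=(s,0,0)$ lies on an axis, and hence $y=(s,0,0)$.

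\medskip

\noindent\textbf{Step 4:} Define $w_p=g_0-\sum_iy_i(p)b_i$ for $p\in P$, and $w_p=g_{s(p)}$ otherwise.

Take $\eta$, and then the total change in Step 3, so small that $y_1(p^*)>0$ and that, throughout $P$, we have $0<y_0<1$ and $|y_1|,|y_2|<\min_{[1,3]}g_0'$. Then every $w_p$ is positive and continuous, and strictly increases to $1$. Market clearing holds by (\ref{eqn-y}). The two formulas agree where $\chi=0$, so $p$-Continuity holds. Dirac measures lie outside $P$ and $s(\delta_a)\to\infty$ as $a\to\infty$, so Competitiveness holds.

Fix $e,e'$. The pairs $(w_p(e),w_p(e'))$ with $p\notin P$ form a totally ordered set. Those with $p\in P$ lie either on a line or in an invertible affine image of one of the three projections of $y(P)$. All these sets are nowhere dense, so Thinness holds.

Finally, $g_1$ is the schedule of $\delta_a$, where $g_1(a)=k$. The schedule $w_{p^*}$ is strictly below $g_1$ on $(1,2)$ and strictly above it on $(3,\infty)$.
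\end{proof}

\begin{thebibliography}{14}

\bibitem[Adda and Ottaviani(2024)]{adda}
J.~Adda and M.~Ottaviani.
\newblock Grantmaking, grading on a curve, and the paradox of relative evaluation in nonmarkets.
\newblock \emph{Quarterly Journal of Economics}, 139, 2024.

\bibitem[Azrieli and Chambers(2024)]{AC}
Y.~Azrieli and C.~P. Chambers.
\newblock Success functions in large contests.
\newblock arXiv:2403.07152, 2024.

\bibitem[Ciesielski and Miller(2016)]{ciesielski}
K.~C. Ciesielski and D.~Miller.
\newblock A continuous tale on continuous and separately continuous functions.
\newblock \emph{Real Analysis Exchange}, 41:19--54, 2016.

\bibitem[Dekel(1986)]{dekel}
E.~Dekel.
\newblock An axiomatic characterization of preferences under uncertainty: Weakening the independence axiom.
\newblock \emph{Journal of Economic Theory}, 40:304--318, 1986.

\bibitem[Fally(2022)]{fally}
T.~Fally.
\newblock Generalized separability and integrability: Consumer demand with a price aggregator.
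\newblock \emph{Journal of Economic Theory}, 203:105471, 2022.

\bibitem[Kaminski(2006)]{kaminski}
M.~M. Kaminski.
\newblock Parametric rationing methods.
\newblock \emph{Games and Economic Behavior}, 54:115--133, 2006.

\bibitem[Kuratowski(1968)]{kuratowski}
K.~Kuratowski.
\newblock \emph{Topology}, volume II.
\newblock Academic Press, 1968.

\bibitem[Lambert et~al.(2008)]{lambert}
N.~S. Lambert, D.~M. Pennock, and Y.~Shoham.
\newblock Eliciting properties of probability distributions.
\newblock In \emph{Proceedings of the 9th ACM Conference on Electronic Commerce}, pages 129--138, 2008.

\bibitem[Lazear and Rosen(1981)]{lazear}
E.~P. Lazear and S.~Rosen.
\newblock Rank-order tournaments as optimum labor contracts.
\newblock \emph{Journal of Political Economy}, 89:841--864, 1981.

\bibitem[Morgan et~al.(2018)]{morgan}
J.~Morgan, D.~Sisak, and F.~V\'ardy.
\newblock The ponds dilemma.
\newblock \emph{Economic Journal}, 128:1634--1682, 2018.

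\bibitem[Steinwart et~al.(2014)]{steinwart}
I.~Steinwart, C.~Pasin, R.~C. Williamson, and S.~Zhang.
\newblock Elicitation and identification of properties.
\newblock \emph{JMLR Workshop and Conference Proceedings}, 35, 2014.

\bibitem[Valvassori Bolg\`e(2026)]{bolge}
G.~Valvassori Bolg\`e.
\newblock Optimal large-contest design.
\newblock arXiv:2601.19331, 2026.

\bibitem[Young(1987)]{young}
H.~P. Young.
\newblock On dividing an amount according to individual claims or liabilities.
\newblock \emph{Mathematics of Operations Research}, 12:398--414, 1987.

\bibitem[Z\"ust(2014)]{zust}
R.~Z\"ust.
\newblock Some results on maps that factor through a tree.
\newblock arXiv:1408.5619, 2014.

\end{thebibliography}

\end{document}
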